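\documentclass[runningheads,envcountsame]{llncs}
\usepackage[headings]{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\newcommand{\U}{\mathbb U}
\newcommand{\V}{\mathbb V}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathcal R}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Pa}{\mathsf P}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\apd}{\mathsf{apd}}
\newcommand{\Fib}{\mathsf{Fib}}
\newcommand{\GTT}{\mathsf{GTT}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Geom}{\operatorname{Geom}}
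\newcommand{\Syn}{\operatorname{Syn}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\PSh}{\operatorname{PSh}}
\newcommand{\Geo}{\mathbf{Geo}}
\newcommand{\Cxl}{\mathbf{Cxl}}
\newcommand{\Th}{\mathbf{Th}}
\newcommand{\dsl}{/\!\!/}
\title{Strict Higher Duality Theory:\\ Martin-L\"of Type Theory and Classifying $\infty$-Toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Martin-L\"of Type Theory and Classifying $\infty$-Toposes}
\institute{}
\begin{document}
\maketitle

\begin{abstract}
We prove that intensional Martin-L\"of type theory with dependent sums, set-indexed sums, pushouts, and one descent rule is an internal language for Grothendieck $\infty$-toposes. The ordinary syntactic category of a small theory, localized at its homotopy equivalences, is the classifying $\infty$-topos. The ordinary category of small theories, localized at the Morita equivalences, is dual to the $\infty$-category of Grothendieck $\infty$-toposes. Maruyama obtained classification and duality for a calculus with weak substitution and primitive coherence rules in every dimension. Our calculus has strict substitution and no coherence rules. More generally, for every infinite regular cardinal $\lambda$, the strict models of the $\lambda$-ary calculus present the $\infty$-category of finitely complete $\infty$-categories with $\lambda$-small Van Kampen colimits. We also determine which $\infty$-toposes are classified in each arity.
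\end{abstract}

\section{Introduction}
A geometric theory $T$ has a classifying topos built from its formulas and proofs~\cite{MakkaiReyes}. For a Grothendieck topos $\E$, it satisfies
\[
\Mod_T(\E)\simeq\Geom(\E,\mathbf{Set}[T]).
\]

Maruyama~\cite{Duality} extends this correspondence to $\infty$-toposes by means of a homotopy-coherent calculus. Its judgments are simplices of all dimensions. Its rules fill inner horns, compare universal cones in every dimension, and postulate a colimit with stability and descent for every small simplicial shape. Reindexing of types is functorial up to coherent equivalence. Thus the rules prescribe the higher structure of the syntactic $\infty$-category.

We show that none of this structure needs to be prescribed. Our calculus $\GTT_\lambda$ is a Martin-L\"of type theory in the usual sense. It has the type formers $1$, $\Sigma$, and $\Id$, sums of fewer than $\lambda$ types, and pushouts. One further rule expresses descent for pushouts. Substitution is strictly functorial, and eliminators compute judgmentally on point constructors. For $\lambda=\omega$, the calculus is finitary.

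The difficulty is that the $\infty$-category of contexts now arises by localization. Its mapping spaces depend on all terms of all iterated identity types, taken modulo the judgmental equations. We must prove that these terms supply every required coherence, and that the equations impose no unwanted relation.

\subsection{Main Results}
Let $\U\in\V$ be Grothendieck universes and let $\kappa$ be the cardinal of $\U$. ``Small'' means $\U$-small. A \emph{$\lambda$-ary theory} $\T$ is a well-ordered list of type constants and term constants over $\GTT_\lambda$. Axioms are term constants. Write $\Syn_\lambda(\T)$ for the ordinary category of contexts and substitutions, and $\G^\lambda_\T$ for its $\infty$-categorical localization at the homotopy equivalences. A \emph{small theory} is a $\kappa$-ary theory with a small list of constants, and we put $\G_\T=\G^\kappa_\T$. A model of $\T$ in an $\infty$-topos successively assigns an object of a slice to each type constant and a section to each term constant (Section~\ref{sec:initiality}).

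\begin{theorem}[Classification]\label{thm:class}
For every small theory $\T$, the $\infty$-category $\G_\T$ is a Grothendieck $\infty$-topos. For every Grothendieck $\infty$-topos $\X$, evaluation on the constants is an equivalence of $\infty$-categories
\[
\Geom(\X,\G_\T)\simeq\Mod_\T(\X).
\]
Every Grothendieck $\infty$-topos is equivalent to some $\G_\T$.
\end{theorem}

Let $\Th$ be the ordinary category of small theories and \emph{strict interpretations}, which replace constants by derived types and terms. An interpretation is a \emph{Morita equivalence} if it lifts types up to equivalence and terms up to propositional equality.

\begin{theorem}[Duality]\label{thm:dual}
The functor $\T\mapsto\G_\T$ induces an equivalence of $\infty$-categories
\[
\Th[\mathrm{Morita}^{-1}]\simeq\mathbf{Top}_\infty^{\op}.
\]
Every geometric morphism $\G_{\T'}\to\G_\T$ is induced by a single strict interpretation of $\T$ in $\T'$. With the mapping $\infty$-categories $\Mod_\T(\G_{\T'})$ on the left, the duality is an equivalence of $(\infty,2)$-categories.
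\end{theorem}

In particular, the syntactic $\infty$-category of every theory in~\cite{Duality} is presented by a strict theory. Moreover, all homotopies between geometric morphisms are recovered from a $1$-category of syntactic translations.

The same correspondence holds in every arity and without presentability. An $\infty$-category $\D$ is \emph{$\lambda$-geometric} if it has finite limits and $\lambda$-small colimits, and $x\mapsto\D_{/x}$ carries these colimits to limits. Such colimits are called \emph{Van Kampen}. Let $\Geo_\lambda$ consist of these $\infty$-categories and the functors preserving finite limits and $\lambda$-small colimits. Let $\Cxl_\lambda$ be the ordinary category of contextual categories equipped with the rules of $\GTT_\lambda$, with strict morphisms.

\begin{theorem}[Internal language]\label{thm:internal}
For every infinite regular cardinal $\lambda\in\V$, localization induces an equivalence
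\[
\Cxl_\lambda[\mathrm{Morita}^{-1}]\simeq\Geo_\lambda .
\]
The same holds if $\Pi$-types with function extensionality are added on the left, and the $\infty$-categories and functors on the right are locally cartesian closed.
\end{theorem}

Call a Grothendieck $\infty$-topos \emph{$\lambda$-coherent} if it is $\lambda$-accessible and its $\lambda$-compact objects are closed under finite limits.

\begin{theorem}[Exact arity]\label{thm:arity}
Let $\lambda<\kappa$ be an infinite regular cardinal. A Grothendieck $\infty$-topos classifies a small $\lambda$-ary theory if and only if it is $\max(\lambda,\aleph_1)$-coherent. If $\lambda$ is uncountable and $\T$ is such a theory, then $\G^\lambda_\T$ is the full subcategory of $\lambda$-compact objects of $\G_\T$.
\end{theorem}

Thus the finitary calculus already reaches every $\aleph_1$-coherent $\infty$-topos.

The main construction is a strictification relative to the syntax (Theorem~\ref{thm:strict}). It replaces a geometric functor $\D\to\G^\lambda_\T$ by a strict morphism $M\to\Syn_\lambda(\T)$. A lift of the constants to $\D$ gives a section of this morphism by ordinary structural recursion. The existence of these sections implies the full universal property.

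\subsection{Related Work}
Theorems~\ref{thm:class} and~\ref{thm:dual} strengthen the two main theorems of~\cite{Duality}. Our descent rule is the pushout case of the rule used there; compare Rijke's treatment of descent by univalence~\cite{Rijke}. Di Liberti and Meadows construct classifying $\infty$-toposes from sketches~\cite{DLM}, and Stenzel constructs them from higher sites~\cite{Stenzel}. Shulman interprets strict type theory in every Grothendieck $\infty$-topos~\cite{Shulman}, using the semantics of higher inductive types of Lumsdaine and Shulman~\cite{LS}. We identify the $\infty$-category presented by the syntax itself.

Kapulkin and Lumsdaine formulated internal-language statements as equivalences of homotopy theories~\cite{KL}. The finite-limit case is due to Kapulkin and Szumi{\l}o~\cite{KS} and to Nguyen and Uemura~\cite{NU}. Cherradi~\cite{Cherradi} and Petrowitsch~\cite{Petrowitsch} treat dependent products. Maruyama~\cite{Elementary} and Petrowitsch~\cite{Petrowitsch} have recently treated univalent universes. The calculi in these equivalences have no coproduct or pushout types. Apol and Petrowitsch show that empty types and pushout types give finite colimits after localization~\cite{AP}. Theorem~\ref{thm:internal} gives the equivalence for colimits with descent, with or without function types.

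Several ideas in the proof come from this literature. Nguyen and Uemura strictify inside a presheaf $\infty$-topos and conclude with Cisinski's approximation criterion~\cite{NU,Cisinski}. We follow that outline and use the local universes of Lumsdaine and Warren~\cite{LW}. The closest precedent for Theorem~\ref{thm:strict} is~\cite[Theorem~3.1]{Elementary}, which also combines strict and semantic data in one presheaf category. It realizes functors out of prescribed strict models, whereas we need functors into one. The passage from induction to initiality is familiar from higher inductive types~\cite{Sojakova}. Our use of the circle in Section~\ref{sec:arity} follows Rasekh's construction of natural numbers from its loop space~\cite{Rasekh}. The replacement of countable disjunctions by finitary constructions goes back to arithmetic universes~\cite{Vickers}.

\subsection{Universes and Notation}
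Grothendieck $\infty$-toposes are relative to $\U$. Theories, strict models, and $\lambda$-geometric $\infty$-categories are $\V$-small unless stated otherwise. Write $\Fun_\lambda$ for the $\infty$-category of morphisms of $\Geo_\lambda$ with all natural transformations, so that $\Geom(\X,\Y)=\Fun_\kappa(\Y,\X)$.

A colimit is Van Kampen exactly when it is \emph{stable} under pullback and \emph{effective}. Effectivity means that a cartesian transformation into its diagram remains cartesian after passing to colimit cocones~\cite[\S6.1.3]{HTT},~\cite[\S3.2]{Duality}. Both conditions can be tested componentwise. Hence $\Geo_\lambda$ is closed under limits of $\infty$-categories, slices, and $\Fun([n],-)$. Its locally cartesian closed variant is closed under limits and slices.

\subsection{Organization of the Paper}
Section~\ref{sec:syntax} gives the rules, and Section~\ref{sec:descent} shows that strict models localize to $\lambda$-geometric $\infty$-categories. Section~\ref{sec:strict} constructs the relative strictification, and Section~\ref{sec:initiality} deduces initiality. Sections~\ref{sec:classifier} and~\ref{sec:duality} prove Theorems~\ref{thm:class}--\ref{thm:internal}. Section~\ref{sec:arity} proves Theorem~\ref{thm:arity}.

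\section{The Syntax of Strict Geometric Type Theory}\label{sec:syntax}
\subsection{Dependent Types, Sums, and Pushouts}
We use the standard structural rules with finite contexts. Each rule holds in an arbitrary ambient context, which we suppress, and commutes judgmentally with substitution. We identify a type with its total context, and a term $x:A\vdash f(x):B$ with a map $A\to B$. The \emph{display} of $\Gamma\vdash A$ is $p_A:\Gamma.A\to\Gamma$.

\paragraph{Unit and Dependent Sums.} The types $1$ and $\Sigma$ have judgmental $\beta$- and $\eta$-rules. Every telescope is therefore isomorphic to a single type.

\paragraph{Identity Types.} Write $\Pa A$ for the context $x,y:A,\ p:\Id_A(x,y)$ and $r_A:A\to\Pa A$ for reflexivity. In the absence of function types, we take $J$ with a parameter. Let $D$ be a type over $\Pa A$ and $Z$ a type over $\Pa A.D$. Then $J$ extends every term of $Z$ given on $A.D[r_A]$ to $\Pa A.D$, with judgmental computation.

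For a type $Z$ over $Y$, put $\partial Z=\Pa Y\times_{Y\times Y}(Z\times Z)$. Let $\Pa Z\to\partial Z$ be the display of $\Id(p_*z_0,z_1)$, where $p_*$ is transport. The reflexivity map $r_Z:Z\to\Pa Z$ is a composite of pullbacks of reflexivity maps along displays. For a section $s:Y\to Z$, path induction gives $\apd_s:\Pa Y\to\Pa Z$ over $(\id,s\,\pr_0,s\,\pr_1)$, with $\apd_s\,r_Y\equiv r_Zs$.

\paragraph{Sums.} For an ordinal $I<\lambda$ and types $A_k$ $(k\in I)$, there is a type $Y=\coprod_kA_k$ with maps $\iota_k:A_k\to Y$. For a type $Z$ over $Y$ and maps $d_k:A_k\to Z$ over $\iota_k$, there is a section $s$ of $Z$ with $s\iota_k\equiv d_k$. The case $I=0$ gives the empty type.

\paragraph{Pushouts.} A \emph{path cocone} on a span $A\xleftarrow fK\xrightarrow gB$ consists of a type $Y$, maps $i:A\to Y$ and $j:B\to Y$, and a map $h:K\to\Pa Y$ over $(if,jg)$. A \emph{lift} to a type $Z$ over $Y$ consists of $d_A:A\to Z$ over $i$, $d_B:B\to Z$ over $j$, and $d_K:K\to\Pa Z$ over $(h,d_Af,d_Bg)$. The formation rule assigns a path cocone to each span. For each lift of that cocone, the elimination rule gives a section $s$ of $Z$ and a term $\beta$ with
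\[
si\equiv d_A,\qquad sj\equiv d_B,\qquad k:K\vdash\beta(k):\Id(\apd_s(hk),d_Kk).
\]
These are the usual rules~\cite{Book}. For a constant family $Z=Y\times Y_1$, path induction gives a map $\Pa Y\times\Pa Y_1\to\Pa Z$ over $\partial Z$ that commutes with reflexivity. A path cocone with vertex $Y_1$ therefore gives a lift, and hence a map $Y\to Y_1$ defined \emph{by recursion}.

\paragraph{Descent.} For $e:A\to B$, put $\Fib_e(y)=\Sigma_{x:A}\Id(ex,y)$. An \emph{equivalence witness} for $e$ consists of a term of each of the types
\begin{equation}\label{eq:witness}
y:B\vdash\Fib_e(y),\qquad y:B,\ u,v:\Fib_e(y)\vdash\Id(u,v).
\end{equation}
The premises of the descent rule are a span as above, types $A'$ over $A$ and $B'$ over $B$, and a map $k:K\vdash e_k:A'(fk)\to B'(gk)$ with an equivalence witness. Let $(Y',i',j',h')$ be the pushout of
\[
\Sigma_{x:A}A'(x)\longleftarrow\Sigma_{k:K}A'(fk)\longrightarrow\Sigma_{y:B}B'(y),
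\]
where $(k,u)$ is sent to $(fk,u)$ and to $(gk,e_ku)$. Define $q:Y'\to Y$ by recursion from $(i,j,h)$ composed with the first projections. The rule supplies equivalence witnesses for
\begin{equation}\label{eq:desc}
\begin{aligned}
x:A&\vdash A'(x)\to\Fib_q(ix),& u&\mapsto(i'(x,u),\refl),\\
y:B&\vdash B'(y)\to\Fib_q(jy),& v&\mapsto(j'(y,v),\refl).
\end{aligned}
\end{equation}

\paragraph{The Variant with Products.} This variant adds $\Pi$-types with judgmental $\beta$ and $\eta$. It also adds an equivalence witness for the canonical map $\Id(f,g)\to\Pi_x\Id(fx,gx)$. In this variant, $\Geo_\lambda$ denotes its locally cartesian closed version. Sections~\ref{sec:descent}--\ref{sec:initiality} and the proof of Theorem~\ref{thm:internal} treat both variants.

\subsection{Strict Models and Theories}
A \emph{strict model} is a contextual category~\cite{Cartmell} with an operation for each rule, satisfying the judgmental equations. Strict morphisms preserve all operations. This notion is essentially algebraic with operations of arity less than $\lambda$. Thus $\Cxl_\lambda$ is cocomplete, and its $\lambda$-filtered colimits are computed on underlying sets. As in~\cite{KL}, syntax means the freely generated strict model.

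\begin{definition}[Theory]
A theory $\T$ of length $\alpha$ is a chain of strict models $\Syn_\lambda(\T_\xi)$, $\xi\le\alpha$. The first is initial, and the chain is continuous at limit ordinals. Each successor step freely adjoins a type in a given context or a term of a given type. Put $\Syn_\lambda(\T)=\Syn_\lambda(\T_\alpha)$. An \emph{extension} of $\T$ prolongs the chain.
\end{definition}

For $\lambda\le\mu$, the left adjoint of the forgetful functor $\Cxl_\mu\to\Cxl_\lambda$ turns a $\lambda$-ary theory into a $\mu$-ary theory with the same constants.

A strict morphism $f:S\to S'$ is a \emph{Morita equivalence} if it satisfies two conditions for every context $\Gamma$ of $S$. Each type over $f\Gamma$ is homotopy equivalent over $f\Gamma$ to some $fA$. For each type $A$ over $\Gamma$, each term of $fA$ is propositionally equal to some $fa$. These are the weak equivalences of~\cite{KL}.

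\section{Finite Limits, Colimits, and Family Descent}\label{sec:descent}
\subsection{Localization of a Strict Model}
Let $S$ be a contextual category with $1$, $\Sigma$, and $\Id$. Write $S\dsl\Gamma$ for the contextual category of telescopes over $\Gamma$, and $\gamma:S\to LS$ for the localization at the homotopy equivalences. Call a functor from $S$ to a finitely complete $\infty$-category \emph{homotopical} if it preserves the terminal object and pullbacks of displays, and inverts all reflexivity maps. Such a functor identifies homotopic maps, so it inverts homotopy equivalences.

The category $S$ is a tribe, and hence a category of fibrant objects~\cite{GG,Joyal,KS}. We use the following consequences.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item $LS$ has finite limits and $\gamma$ is homotopical. Every homotopical functor induces a left-exact functor on $LS$~\cite[\S7.5]{Cisinski}.
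\item The homotopy category of $LS$ is $S$ modulo homotopy~\cite{Joyal}, and $L(S\dsl\Gamma)\simeq(LS)_{/\Gamma}$~\cite[Corollary~7.6.13]{Cisinski}. Hence every object of $(LS)_{/\Gamma}$ is equivalent to a display, and every map between displays over $\Gamma$ comes from $S\dsl\Gamma$ up to homotopy. In particular, sections of displays come from terms.
\item In the variant with products, $LS$ is locally cartesian closed, and $\gamma$ carries $\Pi$-types with their evaluation maps to dependent products~\cite{Kapulkin}.
\end{enumerate}

The next lemma collects two standard criteria; compare~\cite[\S7.6]{Cisinski}.

\begin{lemma}[Tests by sections]\label{lem:tests}
Let $\A$ and $\B$ be finitely complete $\infty$-categories.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If every map of $\A$ with target $x$ has a section, then $x$ is initial.
\item Let $F:\A\to\B$ be left exact and essentially surjective on all slices. Suppose that $F$ is conservative, or that for every map $p$ each section of $Fp$ lifts up to homotopy to a section of $p$. Then $F$ is an equivalence.
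\end{enumerate}
\end{lemma}
\begin{proof}
For $n\ge0$ and $a:\partial\Delta^n\to\Map(x,y)$, form $z_a=x\times_{y^{\partial\Delta^n}}y$. Sections of $z_a\to x$ are extensions of $a$ over $\Delta^n$. In (i) all such extensions exist, so $\Map(x,y)$ is contractible.

In (ii), suppose that sections lift. Then every extension of $Fa$ lifts up to homotopy, so $F$ is fully faithful. The slice over $1$ gives essential surjectivity. Suppose instead that $F$ is conservative. Let $p:z\to x$, and let $\sigma$ be a section of $Fp$. It is equivalent over $Fz$ to the image of some $u:x'\to z$. Then $F(pu)$ is invertible, so $pu$ is invertible and $u(pu)^{-1}$ lifts $\sigma$.\qed
\end{proof}

\subsection{Solution Spaces for Pushout Elimination}
Fix a path cocone in $S$ and a lift to $Z$. Let $\Pa^2Z$ be the identity context of the display $\Pa Z\to\partial Z$. Let $F:S\to\A$ preserve the terminal object and pullbacks of displays. We omit $F$ from the notation for objects and maps. Define spaces
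\[
\Sol_3(\A)\longrightarrow\Sol_2(\A)\longrightarrow\Sol_1(\A)
\]
by successively choosing the following data in $\A$.
\begin{enumerate}
\item A section $s$ of $Z\to Y$, with identifications $si\simeq d_A$ and $sj\simeq d_B$ over $Y$.
\item A map $t:\Pa Y\to\Pa Z$ over $(\id,s\,\pr_0,s\,\pr_1)$, with an identification $tr_Y\simeq r_Zs$ over $\partial Z$.
\item A lift $b:K\to\Pa^2Z$ of $(th,d_K):K\to\Pa Z\times_{\partial Z}\Pa Z$.
\end{enumerate}
Each $\Sol_n(\A)$ is a finite homotopy limit of mapping spaces between objects in the image of $F$, along composition with maps from $S$. It is therefore natural in $\A$ and carries pullbacks of targets to pullbacks. An eliminator gives the element $(s,\apd_s,\beta)$ of the set $\Sol_3(S)$. The auxiliary map $t$ makes the definition independent of the chosen operation $J$.

\begin{lemma}[Path cocones]\label{lem:cocones}
Suppose that $F$ is homotopical.
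\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item In $\A$, lifts $K\to\Pa Y$ of $(if,jg)$ are equivalent to homotopies $if\simeq jg$. Thus a path cocone gives a cocone. Triples $(d_A,d_B,d_K)$ in $\A$ are equivalent to lifts of this cocone along $Z\to Y$.
\item $\Sol_2(\A)\to\Sol_1(\A)$ is an equivalence, and $\Sol_3(\A)$ is the space of sections of $Z\to Y$ in the $\infty$-category of cocones. It is contractible if $Y$ is a pushout in $\A$.
\item A map $e$ is invertible in $\A$ if and only if the displays of~\eqref{eq:witness} have sections in $\A$. In that case both displays are invertible in $\A$.
\end{enumerate}
\end{lemma}
\begin{proof}
The reflexivity maps identify $\Pa Y\to Y\times Y$ with the diagonal of $Y$. They identify $\Pa Z\to\partial Z$ with the diagonal $Z\to Z\times_YZ$, and the display of $\Pa^2Z$ with the diagonal of that map. A lift through a diagonal is a homotopy. This gives (i), naturally in $\A$.

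Restriction along $r_Y$ is an equivalence, so the second choice is contractible, with solution $t=s$. The third choice then compares the homotopy $sh$ with $d_K$, relative to the identifications on $A$ and $B$. These are the data making $s$ a morphism of cocones over $Y$. This gives (ii).

The first display in~\eqref{eq:witness} is equivalent to $e$, and the second is equivalent to its diagonal. If $e$ has a section $\sigma$ and its diagonal has a section, then the two projections $A\times_BA\to A$ are homotopic. Hence $\sigma e\simeq\id$. Conversely, the diagonal of an equivalence is an equivalence.\qed
\end{proof}

Suppose that $S$ has pushout types and that $F$ carries them to pushouts. By the lemma, the premises of the descent rule give a cartesian transformation of spans in $\A$, and $q$ is the induced map of pushouts. The maps~\eqref{eq:desc} become the comparisons $A'\to A\times_YY'$ and $B'\to B\times_YY'$. They are invertible exactly when effectivity holds for this transformation.

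\subsection{Recognition of the Geometric Structure}
\begin{proposition}[Recognition]\label{prop:recognition}
For a strict model $S$ of any size, $LS$ is $\lambda$-geometric. Sum and pushout types present coproducts and pushouts in its slices. This defines a functor $L:\Cxl_\lambda\to\Geo_\lambda$, and $Lf$ is an equivalence exactly when $f$ is a Morita equivalence.
\end{proposition}
\begin{proof}
By (F2), every family and every span in $(LS)_{/\Gamma}$ comes from $S\dsl\Gamma$. Let $Y$ be its sum or pushout type. The $\infty$-category of cocones has finite limits. A map into the cocone $Y$ is equivalent to a display $Z\to Y$ with a lifted cocone. The components $d_k$, or $d_A$ and $d_B$, are sections of displays, so we may replace them by terms. In the pushout case, transport $d_K$ along these replacements. It too becomes a section of a display and may be replaced by a term. The eliminator now gives a section in cocones, by Lemma~\ref{lem:cocones}(ii) in the pushout case. Lemma~\ref{lem:tests}(i) shows that $Y$ is a colimit.

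For stability, regard a coproduct or pushout with vertex $\Gamma$ as a colimit in $(LS)_{/\Gamma}$. It is presented there by a type former. Pullback along a map to $\Gamma$ is presented by substitution, which preserves that type former.

By (F2) and Lemma~\ref{lem:cocones}(iii), every cartesian transformation of spans is presented by premises of the descent rule. The conclusion of the rule shows that pushouts are effective.

Stability of the empty coproduct makes $0$ a strict initial object. Hence $(A\leftarrow0\to0)$ is cartesian over $(A\leftarrow0\to B)$. Effectivity gives $A\times_{A+B}A\simeq A$ and $A\times_{A+B}B\simeq0$. For $Y=\coprod_kA_k$, splitting off one summand gives $A_k\times_YA_k\simeq A_k$ and $A_k\times_YA_l\simeq0$ for $l\ne k$. Given maps $A'_l\to A_l$, stability now gives $A_k\times_Y\coprod_lA'_l\simeq A'_k$. Thus coproducts are effective. Pushouts and $\lambda$-small coproducts generate all $\lambda$-small colimits, and a functor preserving the former preserves the latter~\cite[\S4.4.2]{HTT}. Applied to the slice functor, this shows that $LS$ is $\lambda$-geometric.

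A strict morphism preserves the type formers, so $Lf$ lies in $\Geo_\lambda$. Products are covered by (F3). By (F2), $f$ is a Morita equivalence exactly when $Lf$ is essentially surjective on slices and lifts sections. Apply Lemma~\ref{lem:tests}(ii).\qed
\end{proof}

\section{Strictification Relative to a Strict Model}\label{sec:strict}
Fix a strict model $S$, put $\Q=LS$, and let $\varphi:\D\to\Q$ be a morphism of $\Geo_\lambda$. Form the pullback of $\infty$-categories
\[
\C=S\times_\Q\D,\qquad \pi:\C\to S,\qquad\rho:\C\to\D .
\]
Here $S$ is an ordinary category, so $\pi$ sends homotopic maps of $\C$ to equal substitutions. The terminal object of $\C$ exists and is computed componentwise. The same holds for pullbacks of maps lying over displays.

\begin{theorem}[Relative strictification]\label{thm:strict}
There are a strict model $M$, not necessarily $\V$-small, and a functor $\Phi:M\to\C$ with the following properties.
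\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $\pi\Phi$ is a strict morphism.
\item $\rho\Phi$ is homotopical, and the induced functor $LM\to\D$ preserves the structure of $\Geo_\lambda$.
\item Let $y\to\Phi\Delta$ lie over a display $p_A$ of $S$. There is a type $\tilde A$ over $\Delta$ with $\pi\Phi\tilde A=A$, and an equivalence $\Phi(\Delta.\tilde A)\simeq y$ over $\Phi\Delta$ whose image in $S$ is the identity.
\item For every type $\tilde A$ of $M$, each section of $\Phi p_{\tilde A}$ is homotopic to the image of a term.
\end{enumerate}
\end{theorem}

\subsection{Labelled Fibrations}
Let $\E$ be the category of $\V$-small simplicial presheaves on a simplicial category presenting $\C$, with the injective model structure. It presents $\PSh(\C)$~\cite[Proposition~4.2.4.4]{HTT}. It is an ordinary topos and a right proper simplicial model category, and its cofibrations are the monomorphisms. For every $W\in\E$, the slice $\E/W$ presents $\PSh(\C)_{/W}$.

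Let $\R\subset\E$ be the full subcategory of objects that become representable in $\PSh(\C)$. Localization gives a functor $\ell:\R\to\C$. We abbreviate $\pi\ell X$ and $\rho\ell X$ to $\pi X$ and $\rho X$.

\begin{definition}[Labelled fibration]
A \emph{labelled fibration} is a fibration $E\to V$ of $\E$ such that $x^*E\in\R$ for all $X\in\R$ and $x:X\to V$. It is equipped with types $A_x$ over $\pi X$ and isomorphisms $\pi(x^*E)\cong\pi X.A_x$ over $\pi X$. For $u:X'\to X$ in $\R$, we require $A_{xu}=A_x[\pi u]$. We also require the isomorphisms to identify the image of $(xu)^*E\to x^*E$ with the canonical map $\pi X'.A_{xu}\to\pi X.A_x$.
\end{definition}

A \emph{type} over $W\in\E$ is a labelled fibration $E\to V$ together with a map $W\to V$. Its display is a chosen pullback of $E$, and its terms are the sections of that display. Substitution is precomposition, so it is strictly functorial. Let $M_W$ be the contextual category of finite telescopes of types over $W$. Its objects are fibrant and cofibrant in $\E/W$, so $M_W$ is enriched in Kan complexes.

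For $X\in\R$, the labels define a morphism of contextual categories $M_X\to S\dsl\pi X$, by recursion on the length of a telescope. It commutes with substitution in $X$. Taking limits over $(\R/W)^{\op}$, put
\[
S_W=\lim S\dsl\pi X,\qquad \Q_W=\lim\Q_{/\pi X},\qquad \D_W=\lim\D_{/\rho X},\qquad
\C_W=S_W\times_{\Q_W}\D_W .
\]
Concretely, $\D_W$ consists of the cartesian transformations into the diagram $\rho:\R/W\to\D$, and similarly for $\Q_W$. Both are $\lambda$-geometric, with componentwise structure. The category $S_W$ is a strict model with componentwise operations. The functor $S_W\to\Q_W$ is homotopical, and it carries sums and pushouts to colimits by Proposition~\ref{prop:recognition}.

Pulling back along all maps $X\to W$ defines $\Phi_W:M_W\to\C_W$. Its first component is a morphism of contextual categories. All three components preserve the terminal object and pullbacks of displays. Indeed, over each $X$ such a square is a homotopy pullback of representables. It is thus a pullback in $\C$ of a map lying over a display.

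\begin{lemma}[Lifting]\label{lem:lifting}
Let $\Delta\in M_W$, and let $\Theta_k\to\Delta$ be a family of fewer than $\lambda$ maps in $M_W$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\Phi_W$ extends to a fully faithful functor on the homotopy-coherent nerve of $M_W$.
\item Let $y\to\Phi_W\Delta$ lie over a display of $S_W$, and let $u_k:\Phi_W\Theta_k\to y$ be maps over $\Phi_W\Delta$. These data are realized by a type $\tilde A$ over $\Delta$ and maps $\Theta_k\to\Delta.\tilde A$ over $\Delta$, up to an equivalence that is the identity in $S_W$. The map $\coprod_k\Theta_k\to\Delta.\tilde A$ can be taken monic in $\E$.
\item Suppose that $\coprod_k\Theta_k\to\Delta$ is monic. Let $Z\to\Delta$ be a display and let $d_k:\Theta_k\to Z$ be maps over $\Delta$. Suppose that the maps $\Theta_k\to\Delta$ form a coproduct in $\D_W$, or that $Z\to\Delta$ is invertible in $\D_W$. Then every section in $S_W$ extending the images of the $d_k$ lifts to a section in $M_W$ extending the $d_k$ strictly.
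\end{enumerate}
\end{lemma}
\begin{proof}
(i) The categories $S_W$, $\Q_W$, and $\D_W$ map fully faithfully to the categories of transformations into the corresponding diagrams on $\R/W$. Hence $\C_W$ maps fully faithfully to the cartesian transformations into $\ell:\R/W\to\C$. By Yoneda, it maps fully faithfully to the cartesian transformations into $\R/W\to\PSh(\C)$.

The full subcategory $\R/W\subset\E/W$ is closed under weak equivalences. Its localization is therefore the corresponding full subcategory $\C_{/W}$ of $\PSh(\C)_{/W}$~\cite{DK}. The source of a cartesian transformation inverts every map that its target inverts. We may thus replace $\R/W$ by $\C_{/W}$. The colimit of the latter diagram is $W$, so descent identifies the cartesian transformations with $\PSh(\C)_{/W}$.

We have obtained a fully faithful functor $\C_W\to\PSh(\C)_{/W}$. Its composite with $\Phi_W$ is the restriction of the localization of $\E/W$. That restriction extends fully faithfully to the coherent nerve, which proves (i).

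(ii) Represent the image of $y$ in $\PSh(\C)_{/\Delta}$ by a fibration $E\to\Delta$, and represent the $u_k$ by maps over $\Delta$. Factor $\coprod_k\Theta_k\to E$ as a monomorphism followed by a trivial fibration, and replace $E$ by the middle object.

It remains to label $E$. A map $z:X\to\Delta$ with $X\in\R$ consists of a map $x:X\to W$ and a section $\sigma$ of $x^*\Delta\to X$. The $x$-component $y_x\to\ell(x^*\Delta)$ lies over a display $p_{A_x}$. Its pullback along $\ell\sigma$ exists in $\C$ and is preserved by $\pi$ and by Yoneda. Thus $z^*E\in\R$, and we obtain an isomorphism $\pi(z^*E)\cong\pi X.A_x[\pi\sigma]$. These labels are natural by uniqueness of maps into pullbacks in $S$. Let $\tilde A$ be this labelled fibration with the identity map of $\Delta$. At the projection $x^*\Delta\to\Delta$, the construction returns $A_x$ and the given identification. This proves the assertion about $S_W$.

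(iii) The strict extensions in $M_W$ form a fiber of the Kan fibration
\[
\Map_\Delta(\Delta,Z)\longrightarrow\textstyle\prod_k\Map_\Delta(\Theta_k,Z).
\]
By (i), this fiber is the homotopy pullback of the extension spaces in $S_W$ and $\D_W$ over the one in $\Q_W$. Under either hypothesis, the last two spaces are contractible. The fiber is therefore equivalent to the set of extensions in $S_W$.\qed
\end{proof}

\subsection{Lifting the Rules}
We define the operations by local universes~\cite{LW}, in the order of Section~\ref{sec:syntax}. Consider a rule, and fix a labelled fibration for each type among its premises. The instances of the premises over a variable object of $\E$ are then represented by an object $W$. To construct $W$, start with $1$ and add the premises in order. A type with labelled fibration $E\to V$ over a telescope $\Delta\to W$ replaces $W$ by $\Pi_{\Delta\to W}(\Delta\times V)$. A term of a type $Z$ over $\Delta$ replaces $W$ by $\Pi_{\Delta\to W}Z$. For an indexed family of premises, take the product over $W$.

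We choose the conclusion once over each such $W$, and define every other instance by substitution. The resulting operation is strictly stable, and it satisfies every equation that holds over $W$. We always choose a conclusion whose image in $S_W$ is the conclusion of the same rule in $S_W$. Taking components shows that each $M_X\to S\dsl\pi X$ preserves the operation. Hence so does $M_{W'}\to S_{W'}$ for every $W'$. In the same way, the universal properties established below in $\D_W$ hold for all instances.

\paragraph{Unit and Dependent Sums.} For $1$, take the identity fibration. For $\Sigma$, take the composite $W.A.B\to W$. Label them by the unit and $\Sigma$-types of $S$, using the pairing isomorphisms of $S$. The $\beta$- and $\eta$-rules hold and are preserved.

\paragraph{Identity Types.} In $S_W$, take the factorization $A\to\Pa A\to A\times A$. In $\D_W$, factor the diagonal as the identity followed by the diagonal. Reflexivity identifies the two factorizations in $\Q_W$, so together they give a factorization in $\C_W$. Lemma~\ref{lem:lifting}(ii) realizes it by a type $\Id_A$ and a monomorphism $r_A$ that is invertible in $\D_W$.

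For $J$, the map $A.D[r_A]\to\Pa A.D$ is a pullback of $r_A$ along a display. It is monic in $\E$ and invertible in $\D_W$. Lemma~\ref{lem:lifting}(iii), applied to this single map, lifts the eliminator of $S_W$ with its judgmental computation. From now on, $M_W\to\D_W$ is homotopical.

\paragraph{Sums.} Take the sum in $S_W$ and the coproduct in $\D_W$. Their images in $\Q_W$ are coproducts of the same family, so they give a cocone in $\C_W$. Realize it by Lemma~\ref{lem:lifting}(ii), with the injections forming a monomorphism out of the coproduct in $\E$. This property survives substitution because $\E$ is a topos. Lemma~\ref{lem:lifting}(iii) gives the eliminator.

\paragraph{Pushout Formation.} Take the path cocone of the pushout type in $S_W$ and a pushout square in $\D_W$. They give pushout cocones on the same span in $\Q_W$, so there is an equivalence $\theta$ between these cocones. The part of $\theta$ concerning the vertex and the two legs defines a cospan in $\C_W$. Realize it as $(Y,i,j)$, with $A\amalg B\to Y$ monic in $\E$.

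By Lemma~\ref{lem:lifting}(i), the Kan complex of lifts $K\to\Pa Y$ of $(if,jg)$ is the homotopy pullback of the spaces of lifts in $S_W$ and $\D_W$ over the one in $\Q_W$. By Lemma~\ref{lem:cocones}(i), the last two are the spaces of homotopies $if\simeq jg$. The path constructor of $S_W$, the homotopy of the pushout square, and the remaining part of $\theta$ give a point of this pullback. Choose a vertex $h$ in its component. Then $(Y,i,j,h)$ lies over the path cocone of $S_W$ and is a pushout in $\D_W$.

\paragraph{Pushout Elimination.} Now let $W$ represent a span together with a lift of its path cocone to a type $Z$. Define simplicial sets $\Sol_n(M_W)$ as in Section~\ref{sec:descent}, using the mapping complexes of $M_W$ and strict equalities. The first is a fiber of a Kan fibration, since $A\amalg B\to Y$ is monic. The map $\Sol_2(M_W)\to\Sol_1(M_W)$ is a Kan fibration, since $r_Y$ is monic and $\Pa Z\to\partial Z$ is a fibration. So is $\Sol_3(M_W)\to\Sol_2(M_W)$, since the display of $\Pa^2Z$ is a fibration. These strict limits therefore compute the homotopy limits, and Lemma~\ref{lem:lifting}(i) gives
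\[
\Sol_n(M_W)\simeq\Sol_n(S_W)\times_{\Sol_n(\Q_W)}\Sol_n(\D_W).
\]
Let $N_n\subset\Sol_n(M_W)$ be the union of the components over the element of the set $\Sol_n(S_W)$ given by the eliminator of $S_W$. It is a homotopy fiber of $\Sol_n(\D_W)\to\Sol_n(\Q_W)$. By Lemma~\ref{lem:cocones}(ii), $N_3$ is contractible and $N_2\to N_1$ is a trivial Kan fibration.

Choose a vertex $(s,t,b)$ of $N_3$. The morphism $M_W\to S_W$ preserves $J$, so $(s,\apd_s)$ is a vertex of $N_2$. It is joined to $(s,t)$ by a path in $N_2$. Lifting this path to $N_3$ gives a vertex $(s,\apd_s,\beta)$. Then $s$ and $\beta$ satisfy the elimination rule and have the prescribed images in $S_W$.

\paragraph{Descent.} Pushouts in $\D_W$ are effective, so the maps~\eqref{eq:desc} are invertible there. By Lemma~\ref{lem:cocones}(iii), so are the displays whose sections constitute their witnesses. Apply Lemma~\ref{lem:lifting}(iii) with the empty family to lift the witnesses of $S_W$.

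\paragraph{Products.} In the variant with products, let $E\to W$ be the dependent product of $W.A.B$ along $W.A\to W$ in $\E$. Pullback along a fibration preserves monomorphisms and weak equivalences. Hence $E\to W$ is a fibration presenting the dependent product in $\PSh(\C)$, and the same holds after any base change.

Fix $x:X\to W$ with $X\in\R$. Take the $\Pi$-type in $S$ and the dependent product in $\D$, with their evaluation maps. Both become dependent products in $\Q$, so they give an object of $\C_{/\ell X}$ with an evaluation map. It is a dependent product in $\C$, since mapping spaces of $\C$ are pullbacks. Yoneda preserves it. Thus $x^*E\in\R$, and there is a unique isomorphism from $\pi(x^*E)$ to the $\Pi$-type that respects evaluation. Uniqueness makes these labels natural. Application and abstraction come from the adjunction in $\E$. The labels preserve application, and hence abstraction by $\eta$.

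The map $\Id(f,g)\to\Pi_x\Id(fx,gx)$ composed with reflexivity is $\Pi(r_B)$. This composite and reflexivity are both invertible in $\D_W$, so the map is invertible there. Its witness lifts as in the case of descent.

\begin{proof}[of Theorem~\ref{thm:strict}]
The terminal object of $\E$ lies in $\R$, so $\C_1=\C$. Put $M=M_1$ and $\Phi=\Phi_1$. The construction gives (a), and Lemma~\ref{lem:lifting}(i),(ii) gives (c) and (d). The functor $\rho\Phi$ is homotopical and carries the type formers to coproducts, pushouts, and dependent products. Now (F1), (F3), and Proposition~\ref{prop:recognition} give (b).\qed
\end{proof}

\section{Initiality of the Strict Calculus}\label{sec:initiality}
The following observation organizes the choices in a transfinite recursion.

\begin{lemma}[Towers]\label{lem:tower}
Let $(N_\xi)_{\xi\le\alpha}$ be an inverse tower of spaces with $N_0$ nonempty. Suppose that each $N_{\xi+1}\to N_\xi$ is surjective on $\pi_0$, and that $N_\xi\simeq\lim_{\eta<\xi}N_\eta$ at limit ordinals. Then $N_\alpha$ is nonempty.
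\end{lemma}
\begin{proof}
Represent the tower by Kan fibrations, with strict limits at limit ordinals. The successor maps are then surjective on vertices. Choose compatible vertices recursively.\qed
\end{proof}

\begin{theorem}[Initiality]\label{thm:initial}
Let $\T$ be a $\lambda$-ary theory and put $\G_\xi=L\Syn_\lambda(\T_\xi)$. For $\D\in\Geo_\lambda$, evaluation identifies $\Map_{\Geo_\lambda}(\G_\alpha,\D)$ with the following space $H_\alpha(\D)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For $\alpha=0$, it is a point.
\item If $\T_{\xi+1}$ adjoins a type over $\Gamma$, then $H_{\xi+1}(\D)$ is the space of morphisms $F:\G_\xi\to\D$ with an object of $\D_{/F\Gamma}$.
\item If $\T_{\xi+1}$ adjoins a term of $A$, then $H_{\xi+1}(\D)$ is the space of morphisms $F:\G_\xi\to\D$ with a section of $Fp_A$.
\item For a limit ordinal $\alpha$, it is $\lim_{\xi<\alpha}\Map_{\Geo_\lambda}(\G_\xi,\D)$.
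\end{enumerate}
\end{theorem}
\begin{proof}
We argue by induction on $\alpha$, and identify $H_\xi$ with $\Map(\G_\xi,-)$ for $\xi<\alpha$. The functor $H_\alpha$ is a limit of corepresentable functors and of functors $\Fun(K,-)^\simeq$. It preserves limits, so its $\infty$-category of elements has finite limits. Let $u\in H_\alpha(\G_\alpha)$ be the evaluation of the identity. We must show that $(\G_\alpha,u)$ is initial. By Lemma~\ref{lem:tests}(i), it suffices to construct a section of each morphism
\[
\varphi:(\D,m)\longrightarrow(\G_\alpha,u).
\]

Apply Theorem~\ref{thm:strict} to $S=\Syn_\lambda(\T_\alpha)$ and $\varphi$. For $\xi\le\alpha$, let $O_\xi$ be the fiber of $H_\xi(\D)\to H_\xi(\G_\alpha)$ over the restriction of $u$. The given morphism determines compatible points $m_\xi\in O_\xi$. Let $\Lambda_\xi$ be the set of strict morphisms $s:\Syn_\lambda(\T_\xi)\to M$ for which $\pi\Phi s$ is the canonical morphism to $S$. By (b), $\rho\Phi s$ induces a morphism $\G_\xi\to\D$. The pullback square defining $\C$ makes it a morphism over $\G_\alpha$. This gives maps $\Lambda_\xi\to O_\xi$, natural in $\xi$. Let $N_\xi$ be the homotopy fiber over $m_\xi$.

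The space $N_0$ is a point. Both $\Lambda_\xi$ and $O_\xi$ are continuous at limit ordinals, so $N_\xi$ is continuous too. Take a point of $N_\xi$, consisting of $s$ and a path from its image to $m_\xi$. Transport $m_{\xi+1}$ along this path into the fiber of $O_{\xi+1}\to O_\xi$ over the image of $s$. For a type constant $A$ over $\Gamma$, this fiber is the space of maps $y\to\Phi s\Gamma$ in $\C$ over $p_A$. For a term constant $a:A$, it is the space of sections of $\Phi sp_A$ over $a$. By (c) or (d), the transported point is connected within that fiber to the image of a type or term of $M$. Freeness extends $s$ by this value. Thus $N_{\xi+1}\to N_\xi$ is surjective on $\pi_0$.

Lemma~\ref{lem:tower} gives a point of $N_\alpha$. It yields a morphism $\sigma:\G_\alpha\to\D$, a homotopy $\varphi\sigma\simeq\id$, and a path $\sigma_*u\simeq m$ compatible with that homotopy. This is the required section.\qed
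\end{proof}

For the calculus without products, we now define $\Mod_\T(\D)$ by the same recursion with $\infty$-categories in place of spaces. A type constant over $\Gamma$ pulls back the codomain functor $\Fun([1],\D)\to\D$ along the interpretation of $\Gamma$. A term constant of type $A$ pulls back the $\infty$-category of arrows with a section along the interpretation of $p_A$. At limit ordinals we take limits. The interpretations needed at each stage are supplied by the next corollary for the preceding stage.

\begin{corollary}\label{cor:initial}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item In the calculus without products, $\Fun_\lambda(\G^\lambda_\T,\D)\simeq\Mod_\T(\D)$.
\item In the calculus without products, restriction gives $\Fun_\mu(\G^\mu_\T,\D)\simeq\Fun_\lambda(\G^\lambda_\T,\D)$ for regular $\mu\ge\lambda$ and $\D\in\Geo_\mu$.
\item In both variants, $L$ preserves the pushout of an extension of theories along a strict interpretation.
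\end{enumerate}
\end{corollary}
\begin{proof}
For (i), apply Theorem~\ref{thm:initial} to $\Fun([n],\D)$ for every $n$. This identifies the complete Segal spaces of the two $\infty$-categories. For (ii), both sides satisfy the same recursion. For (iii), the pushout adjoins the translated constants. At each successor step, the two restriction maps have the same fibers by Theorem~\ref{thm:initial}. Limit steps follow from part (iv) of that theorem.\qed
\end{proof}

\section{The Syntactic Category as a Classifying $\infty$-Topos}\label{sec:classifier}
A small theory uses only sums of bounded arity. We obtain its classifier by completing the syntax of that arity under filtered colimits. The first step of the following proof is known; compare~\cite[\S5.5]{Stefanich}.

\begin{lemma}[Completion]\label{lem:ind}
Let $\lambda<\kappa$ be uncountable and regular, and let $\D$ be small and $\lambda$-geometric. Then $\X=\Ind_\lambda\D$ is a $\lambda$-coherent $\infty$-topos with $\D$ as its $\lambda$-compact objects. For $\Y\in\Geo_\kappa$, restriction gives $\Fun_\kappa(\X,\Y)\simeq\Fun_\lambda(\D,\Y)$.
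\end{lemma}
\begin{proof}
We use the following facts from~\cite[\S\S5.3.5, 5.3.6, 5.5.1]{HTT}. The $\infty$-category $\X$ is presentable, and $\D\to\X$ preserves finite limits and $\lambda$-small colimits. A functor from $\X$ to a cocomplete $\infty$-category preserves small colimits exactly when it preserves $\lambda$-filtered colimits and its restriction to $\D$ preserves $\lambda$-small colimits. Since $\D$ has countable colimits, it is idempotent complete and contains all $\lambda$-compact objects.

\smallskip\noindent\textit{Limits of completions.}\enspace
We claim that $\Ind_\lambda$ preserves $\lambda$-small limits of small $\lambda$-cocomplete $\infty$-categories along $\lambda$-cocontinuous functors. It suffices to treat products and pullbacks. The comparison functor is fully faithful, because an object with $\lambda$-compact components is $\lambda$-compact. For products, it is essentially surjective because a product of $\lambda$-filtered $\infty$-categories is $\lambda$-filtered and has cofinal projections.

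For pullbacks, consider a right-exact functor $f$ between finitely cocomplete $\infty$-categories. Call it \emph{absorbing} if every map $fa\to c$ can be followed by a map $c\to fa'$ so that the composite is the image of a map $a\to a'$. Such a functor is cofinal. Indeed, take a finite diagram $(c_0\to fa_k)_{k\in K}$ in the comma category $c_0\downarrow f$. Let $a$ be the colimit of the $a_k$, and let $c$ be the colimit of the associated diagram on $K^\triangleleft$. Absorbing $fa\to c$ gives a cocone. Thus $c_0\downarrow f$ is filtered and weakly contractible.

Now take $\A\xrightarrow f\mathcal K\xleftarrow g\B$ and an object $(a,b)$ of the pullback of the completions, with common image $c$. The functors $\A_{/a}\to\mathcal K_{/c}\leftarrow\B_{/b}$ are absorbing by compactness. Let $I$ be their pullback. It is $\lambda$-cocomplete, hence $\lambda$-filtered. Given $(a_0,b_0)\in I$ and $a_0\to a_1$, absorb alternately to obtain sequences $(a_n)$ and $(b_n)$ with interleaved images
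\[
fa_0\simeq gb_0\to fa_1\to gb_1\to fa_2\to\cdots .
\]
Since $\lambda$ is uncountable, their colimits exist and give an object of $I$ under $(a_0,b_0)$. Thus $I\to\A_{/a}$ is absorbing, and so is $I\to\B_{/b}$ by symmetry. Hence $(a,b)$ is the colimit of $I$, which proves the claim.

\smallskip\noindent\textit{Descent.}\enspace
For $d\in\D$ we have $\X_{/d}\simeq\Ind_\lambda(\D_{/d})$, compatibly with pullback. By the claim, $x\mapsto\X_{/x}$ carries $\lambda$-small colimits of $\D$ to limits. The subcategory $\X\subset\PSh(\D)$ is closed under limits and $\lambda$-filtered colimits, so those colimits are Van Kampen as well. Therefore all small colimits are Van Kampen, and $\X$ is an $\infty$-topos~\cite[Theorems~6.1.0.6 and~6.1.3.9]{HTT}.

\smallskip\noindent\textit{The universal property.}\enspace
It remains to show that the cocontinuous extension of $F\in\Fun_\lambda(\D,\Y)$ is left exact. The argument above, carried out in $\V$, embeds $\Y$ in the $\V$-topos $\Ind_\kappa\Y$. The left Kan extension of $\D\to\Ind_\kappa\Y$ to presheaves is left exact~\cite[Proposition~6.1.5.2]{HTT}. Its restriction to $\X$ is the extension of $F$.\qed
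\end{proof}

\begin{theorem}[Reconstruction]\label{thm:reconstruct}
Every small theory is $\lambda$-ary for some regular $\lambda<\kappa$. For each uncountable such $\lambda$, we have $\G_\T\simeq\Ind_\lambda\G^\lambda_\T$.
\end{theorem}
\begin{proof}
For a $\lambda$-ary theory, take the colimit of the underlying sets of $\Syn_\mu(\T)$ over the regular cardinals $\lambda\le\mu<\kappa$. This colimit is $\kappa$-filtered. It is therefore a $\kappa$-ary strict model, and it has the universal property of $\Syn_\kappa(\T)$. So the context or type of the next declaration comes from some arity below $\kappa$. Induction on the list and inaccessibility of $\kappa$ prove the first assertion.

The $\infty$-category $\G^\lambda_\T$ is small. By Corollary~\ref{cor:initial}(ii) and Lemma~\ref{lem:ind}, both sides corepresent $\Fun_\lambda(\G^\lambda_\T,-)$ on $\Geo_\kappa$.\qed
\end{proof}

Together with Corollary~\ref{cor:initial}(i), this proves the first two assertions of Theorem~\ref{thm:class}.

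\begin{corollary}[Completeness]
Let $\Gamma\vdash A$ be a type of a small theory. Its terms modulo propositional equality are the homotopy classes of sections of $p_A$ in the classifying $\infty$-topos. It has a term if and only if it has a section in every model in every Grothendieck $\infty$-topos.
\end{corollary}
\begin{proof}
Apply (F2) to the universal model in the $\infty$-topos $\G_\T$.\qed
\end{proof}

\section{Duality between Strict Theories and Grothendieck $\infty$-Toposes}\label{sec:duality}
\subsection{Presentations and Strict Interpretations}
\begin{proposition}[Presentation]\label{prop:present}
Let $F:\G^\lambda_\T\to\D$ be a morphism of $\Geo_\lambda$. There is an extension $\T'$ of $\T$ with $\G^\lambda_{\T'}\simeq\D$ under $\G^\lambda_\T$. If $\T$ has a small list of constants, then $\T'$ can be chosen with a small list in each of the following cases.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
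\item $\lambda<\kappa$ and $\D$ is small.
\item $\lambda=\kappa$, the calculus has no products, and $\D$ is a Grothendieck $\infty$-topos.
\end{enumerate}
\end{proposition}
\begin{proof}
Extend $\T$ in $\lambda$ stages. At each stage, adjoin a type constant for every context $\Gamma$ already present and every equivalence class of objects of $\D_{/F\Gamma}$. Also adjoin a term constant for every type $A$ already present and every homotopy class of sections of $Fp_A$. Theorem~\ref{thm:initial} extends $F$ by representatives of these classes, compatibly at limit stages. The final colimit is $\lambda$-filtered, so each context and type comes from some stage. By (F2), the final functor is essentially surjective on slices and lifts sections. It is an equivalence by Lemma~\ref{lem:tests}(ii). In case (i), every stage is small.

In case (ii), suppose that $\T$ is $\mu_0$-ary with $\mu_0<\kappa$. An $\infty$-topos is $\mu$-coherent for arbitrarily large regular $\mu<\kappa$~\cite[Proposition~5.4.7.4]{HTT}. Choose such an uncountable $\mu\ge\mu_0$ for which $F$ carries the small $\infty$-category $\G^{\mu_0}_\T$ into the $\mu$-compact objects $\D^\mu$. The subcategory $\D^\mu$ is $\mu$-geometric. By Corollary~\ref{cor:initial}(ii), $F$ restricts to a morphism $\G^\mu_\T\to\D^\mu$. Apply case (i) to it, and pass to $\Ind_\mu$ using Theorem~\ref{thm:reconstruct}.\qed
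\end{proof}

Taking $\T$ empty in case (ii) completes the proof of Theorem~\ref{thm:class}.

\begin{proposition}[Strict interpretation]\label{prop:interpret}
Let $\T'$ extend $\T$ and let $f:\Syn_\lambda(\T)\to S$ be a strict morphism. Every morphism $F:\G^\lambda_{\T'}\to LS$ under $\G^\lambda_\T$ is homotopic, under $\G^\lambda_\T$, to $Lf'$ for a strict extension $f'$ of $f$.
\end{proposition}
\begin{proof}
At each stage between $\T$ and $\T'$, consider the space of strict extensions of $f$ together with a homotopy, under $\G^\lambda_\T$, to the restriction of $F$. These spaces form a tower starting at a point. It is continuous by Theorem~\ref{thm:initial}(iv). At a successor step, Theorem~\ref{thm:initial} identifies the additional datum of $F$ with an object of a slice or a section of a display. By (F2), it is represented by a type or a term of $S$. Lemma~\ref{lem:tower} applies.\qed
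\end{proof}

\subsection{Localization at the Morita Equivalences}
\begin{proof}[of Theorems~\ref{thm:dual} and~\ref{thm:internal}]
Let $(\mathbf T,\mathbf G)$ be one of two pairs. In the first, $\mathbf T=\Th$ and $\mathbf G\subset\Geo_\kappa$ is the full subcategory of Grothendieck $\infty$-toposes. In the second, $\mathbf T\subset\Cxl_\lambda$ is the full subcategory of syntactic models of $\lambda$-ary theories and $\mathbf G=\Geo_\lambda$.

Call a morphism of $\mathbf T$ a cofibration if it is isomorphic to an extension of theories. Every object is cofibrant, and cofibrations are closed under composition and pushout. By Proposition~\ref{prop:recognition}, the Morita equivalences are the maps inverted by $L$. By Corollary~\ref{cor:initial}(iii), cofibrations that are Morita equivalences are stable under pushout. To factor a morphism $f$, apply Proposition~\ref{prop:present} to $Lf$, and realize the resulting equivalence by Proposition~\ref{prop:interpret}. This writes $f$ as a cofibration followed by a Morita equivalence. Thus $\mathbf T$ is a category of cofibrant objects.

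By Proposition~\ref{prop:present}, every span in $\mathbf G$ is the image of a span of cofibrations. Hence $\mathbf G$ has finite colimits, and $L:\mathbf T\to\mathbf G$ preserves the initial object and pushouts of cofibrations. By the dual of~\cite[\S7.5]{Cisinski}, the localization of $\mathbf T$ has finite colimits, and the induced functor
\[
\bar L:\mathbf T[\mathrm{Morita}^{-1}]\longrightarrow\mathbf G
\]
preserves them. Every morphism of the localization has the form $w^{-1}f$ with $w$ a Morita equivalence, so $\bar L$ is conservative. It is essentially surjective on coslices by Proposition~\ref{prop:present}. The dual of Lemma~\ref{lem:tests}(ii) shows that $\bar L$ is an equivalence.

For the first pair, this is the equivalence of Theorem~\ref{thm:dual}. Proposition~\ref{prop:interpret}, starting from the empty theory, realizes each geometric morphism strictly. Theorem~\ref{thm:class} identifies $\Mod_\T(\G_{\T'})$ with $\Geom(\G_{\T'},\G_\T)$. Models compose through this identification, which gives the $(\infty,2)$-categorical assertion.

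For the second pair, apply the functorial small object argument in $\Cxl_\lambda$ to the free adjunctions of a type and of a term. It gives a functor $R:\Cxl_\lambda\to\mathbf T$ and a natural morphism $RS\to S$ that lifts types and terms strictly. This morphism is a Morita equivalence. Hence the inclusion $\mathbf T\subset\Cxl_\lambda$ becomes an equivalence after localization, which proves Theorem~\ref{thm:internal}.\qed
\end{proof}

\section{Exact Arity and the Loop Space of the Circle}\label{sec:arity}
\begin{proof}[of Theorem~\ref{thm:arity}]
Suppose that $\lambda$ is uncountable. By Theorem~\ref{thm:reconstruct} and Lemma~\ref{lem:ind}, the classifier of a small $\lambda$-ary theory is $\lambda$-coherent, and its $\lambda$-compact objects form $\G^\lambda_\T$. Conversely, let $\X$ be $\lambda$-coherent. Its $\lambda$-compact objects form an essentially small $\lambda$-geometric $\infty$-category. Proposition~\ref{prop:present}(i) presents it as $\G^\lambda_\T$, and then $\G_\T\simeq\X$.

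A finitary theory is also $\aleph_1$-ary, so its classifier is $\aleph_1$-coherent. Conversely, let $\X$ be $\aleph_1$-coherent, and let $\D$ consist of its $\aleph_1$-compact objects. Regard $\D$ as $\omega$-geometric, and choose a small finitary theory with $\G^\omega_\T\simeq\D$. For a Grothendieck $\infty$-topos $\Y$, we have
\[
\Geom(\Y,\G_\T)\simeq\Fun_\omega(\D,\Y),\qquad \Geom(\Y,\X)\simeq\Fun_{\aleph_1}(\D,\Y).
\]
It remains to show that every $F\in\Fun_\omega(\D,\Y)$ preserves countable coproducts.

Form the circle $1\amalg_{1+1}1$ and its loop object $\Omega$. The powers of the generating loop give points $\omega_n:1\to\Omega$ for $n\in\mathbb Z$. In spaces, they exhibit $\Omega$ as $\coprod_{\mathbb Z}1$. Applying the constant-object functor gives the same result in $\X$ and $\Y$, and hence in $\D$. The functor $F$ preserves $\Omega$ and the points $\omega_n$. For a family $(A_n)_{n\in\mathbb Z}$ in $\D$, the map $\coprod_nA_n\to\Omega$ has fiber $A_n$ over $\omega_n$. Therefore $F(\coprod_nA_n)\to\Omega$ has fiber $FA_n$ over $\omega_n$. Stability of coproducts in $\Y$ gives $F(\coprod_nA_n)\simeq\coprod_nFA_n$.\qed
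\end{proof}

No arity below $\kappa$ suffices for all $\infty$-toposes. For an uncountable regular $\lambda<\kappa$, the terminal object of the $\infty$-topos of $\lambda$-indexed families of spaces is not $\lambda$-compact.

\begin{example}[A nonstandard loop]
The last assertion of Theorem~\ref{thm:arity} fails for $\lambda=\omega$. Declare a constant $c:\Omega$. For each $n\in\mathbb Z$, declare a term of the empty type in the context $p:\Id(c,\omega_n)$. In a Grothendieck $\infty$-topos, a model is a map $1\to\coprod_{\mathbb Z}1$ with empty fibers. The classifier is therefore degenerate. However, each finite initial segment of the theory has a model in spaces, so the finitary syntax has no closed term of the empty type. Thus $\G^\omega_\T$ is nondegenerate and has no $\omega$-geometric functor to a nondegenerate Grothendieck $\infty$-topos. For this reason Section~\ref{sec:strict} works in presheaves and does not ask Yoneda to preserve colimits.
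\end{example}

\section{Conclusion}
Identity types, sums, and pushouts with descent generate all the higher structure of a classifying $\infty$-topos. Strict substitution and judgmental computation add no relations to it, and strict interpretations recover the spaces of geometric morphisms. The arity of the sums measures the compact generation of the classifier.

The axioms of our theories are terms, so their equations are propositional. Theorem~\ref{thm:internal} also covers strict models satisfying further judgmental equations, and it replaces each of them by a Morita-equivalent theory. We have not determined whether that theory can be chosen small whenever a $\kappa$-ary model has a small presentation by constants and judgmental equations.

\end{document}
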